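\documentclass[12pt]{iopart}
\usepackage{iopams}
\eqnobysec

\def\eqref#1{(\ref{#1})}
\def\secref#1{Sec.~\ref{#1}}
\def\hook{\,\lrcorner\,}
\def\dH{{\rm d}_{\rm H}}
\def\dV{{\rm d}_{\rm V}}
\def\Hop{{\cal H}}
\def\Ring{{\cal R}}
\def\Pol{{\cal A}}
\def\Sring{{\cal S}}
\def\Pop{{\cal P}}
\def\Mod{{\cal M}}
\def\FF{{\mathbb F}}
\def\KK{{\mathbb K}}
\def\EE{{\mathbb E}}
\def\CC{{\mathbb C}}
\def\lie{{\mathfrak g}}
\def\ideal{{\mathfrak a}}

\begin{document}

\title{Critical conservation laws and the algebraic construction of conserved currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anco's scaling formula recovers a conservation law algebraically from its multiplier, provided that the field equations have a scaling symmetry and the conserved quantity has non-zero weight. The problem without either restriction is treated here for all analytic systems in evolution or Cauchy-Kovalevskaya form. Unless the system has infinitely many invariants advected along one vector field, every multiplier is shown to be polynomial in the derivatives above a fixed order. All conservation laws are then given by an algebraic formula plus the primitive of one closed form of that fixed order. If such invariants exist, no formula of this kind is possible. For dispersive polynomial systems with positive scaling weights the closed form vanishes, so critical conservation laws need no integration. Soliton, wave and fluid equations are considered as examples.
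\end{abstract}

\section{Introduction}

A local conservation law of a system of field equations is specified by its multiplier, a set of functions whose product with the equations is a total divergence \cite{Olver}. Multipliers are the adjoint-symmetries that obey certain Helmholtz-type conditions, and they can be found from a linear determining system \cite{AB}. To get the conserved quantity one must still pass from the multiplier to the current. The general method for this step is a homotopy integral over all of the jet variables that occur in the multiplier.

Anco \cite{Anco} showed that the integral can be avoided when the equations have a scaling symmetry. Pairing this symmetry with a homogeneous multiplier gives, by differentiation alone, the current multiplied by the scaling weight of the conserved quantity. Conservation laws of weight zero, called critical, are lost. They include the mass of the modified Korteweg-de Vries equation and the energy of the quintic wave equation in 3+1 dimensions. The critical case is in fact very general, since any $t$-independent conservation law of an autonomous system becomes critical for a scaling of $s=\rme^t$.

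In later work the scaling symmetry has been replaced by dimensional analysis, where a non-zero weight is again used \cite{review}. Pairing multipliers with other symmetries is known not to give all conservation laws \cite{incomplete}. Terms of degree zero in homotopy methods have been handled by indefinite integration \cite{DN,PH,Hydon}, with no bound on the order of the variables that must be integrated.

The aim here is to determine, for every analytic evolution system, whether the integration can be confined to a fixed finite set of variables. There is no restriction on the differential order, the number of variables or the multiplicity of the characteristics, and no symmetry or homogeneity is assumed. The only obstruction turns out to be an infinite family of advected invariants (Darboux integrals). Without such a family, all multipliers are polynomial in the derivatives above some order $r$. A scaling of just these derivatives then gives every current algebraically, apart from a remainder of order $r$. With such a family, there are conservation laws that escape every construction of this type, whatever $r$ is chosen. For a large class of scaling-invariant equations the remainder is zero. An example shows that it cannot be removed in general.

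The formula and the main results are stated in \secref{formula}. The polynomial form of multipliers is proved in \secref{proofs}. Examples, including those showing that the hypotheses are needed, are given in \secref{examples}. Related work and the remaining open cases are discussed in \secref{conclude}.

\section{Conservation Law Formula}
\label{formula}

Let $\Upsilon^A=0$ be a system of field equations for $u^a(x)$, $a=1,\ldots,N$, in $n\geq2$ independent variables $x^\alpha$. Derivatives are written $u^a_J$, with $J$ a multi-index, and $D_\alpha$ denotes a total derivative. Functions are complex analytic, depend on finitely many jet coordinates, and are defined locally. (Real analytic systems are complexified.) A multiplier $Q_A$ and its current $\Psi_Q$ satisfy
\begin{equation}\label{conslaw}
Q_A\Upsilon^A=D_\alpha\Psi^\alpha_Q .
\end{equation}
Currents are identified with horizontal $(n-1)$-forms, and ``$\simeq$'' means local equality up to a trivial current.

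Some standard facts about forms on jet space will be used. A form has type $(p,q)$ if it has degree $p$ in the contact forms $\vartheta^a_J=\rmd u^a_J-u^a_{J+\alpha}\rmd x^\alpha$ and degree $q$ in the $\rmd x^\alpha$. The exterior derivative splits as $\rmd=\dV+\dH$, the two parts raising $p$ and $q$ respectively. The projection $h$ that sets $\vartheta^a_J=0$ satisfies $h\rmd=\dH h$. On forms of type $(p,q)$ with $p\geq1$, put
\begin{equation}
\Hop\omega=\sum_{\alpha,K}\frac{(-1)^{|K|}(n-q)!\,|K|!}{p\,(n-q+|K|+1)!\,K!}\;
D_\alpha\hook D_K\Sigma^{K+\alpha}\omega .
\end{equation}
Here $\Sigma^K$ is the derivation that annihilates functions and $\rmd x^\alpha$, and sends $\vartheta^a_J$ to $\frac{J!}{(J-K)!}\vartheta^a_{J-K}$ if $K\leq J$ and to zero otherwise. The sum is finite, and \cite{CS,Saunders}
\begin{equation}\label{homotopy}
\dH\Hop\omega+\Hop\dH\omega=\omega\qquad(p\geq1,\ q<n).
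\end{equation}
To a multiplier we attach the $n$-form
\begin{equation}\label{Pi}
\Pi_Q=\sum_{p=0}^n(-\Hop\dV)^p\,(Q_A\Upsilon^A\rmd^nx),
\end{equation}
which is Saunders' Lepage equivalent \cite{Saunders} of the null Lagrangian $Q_A\Upsilon^A$.

Let $\Ring$ be any ring of functions that contains the constants, the jet coordinates, $\Upsilon^A$ and $Q_A$, and is closed under all partial derivatives. Then $\Pi_Q$ has coefficients in $\Ring$. Let $Y=\sum_z w_z\,z\,\partial/\partial z$ be a scaling in which each jet coordinate $z$ has its own constant weight $w_z$. It need not be a symmetry or a prolongation.

{\bf Proposition 2.1}:
(i) The form $\Pi_Q$ is closed. If it is a finite sum of forms $\Pi_w$ of weight $w$ under $Y$, then
\begin{equation}\label{mainformula}
\Psi_Q\simeq\sum_{w\neq0}\frac1w\,h(Y\hook\Pi_w)+h\beta,\qquad \rmd\beta=\Pi_0 ,
\end{equation}
and the sum over $w$ has coefficients in $\Ring$.
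(ii) A closed $n$-form $\Pi$ with coefficients in $\Ring$ has a primitive with coefficients in $\Ring$ if and only if $h\Pi=\dH\Psi$ for a current $\Psi$ with components in $\Ring$.

The form $\Pi_0$ will be called the remainder. When $Y$ is the prolongation of a scaling symmetry and $Q_A\Upsilon^A$ is homogeneous, $\Pi_Q$ has a single weight, namely that of the conserved quantity. For non-zero weight, \eqref{mainformula} is then equivalent to the formula in Theorem~2.2 of \cite{Anco}. The question is whether some other $Y$ works for all conservation laws of a given system.

Consider, from now on, an evolution system of order $k\geq1$ in the variables $x^\alpha=(t,x^i)$,
\begin{equation}\label{evol}
\Upsilon^a=u^a_t-F^a(t,x,u,\partial_xu,\ldots,\partial_x^ku)=0 ,
\end{equation}
where $F$ has a connected domain. Every Cauchy-Kovalevskaya system takes this form when lower $t$-derivatives are introduced as new fields. So does every scalar equation with non-zero symbol, after a linear change of coordinates. Each conservation law of \eqref{evol} is equivalent to one of the form \eqref{conslaw} with a unique multiplier free of $t$-derivatives. This multiplier is $Q_a=\delta\Psi^t/\delta u^a$, computed after $t$-derivatives are eliminated from $\Psi^t$, and it is an adjoint-symmetry \cite{Olver,AB}. Symmetries and adjoint-symmetries are likewise taken free of $t$-derivatives. The order of a function is the highest order of the $x$-derivatives on which it depends.

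{\bf Definition 2.2}:
Let $V=D_t-c^iD_i$, where the $c^i$ are functions on an open subset of jet space. An advected invariant of $V$ is a function $I$ with $VI=0$ on all solutions of \eqref{evol}. The system is {\it advective} if, for some $V$, the number of functionally independent advected invariants of order at most $M$ near a generic point is unbounded as $M\to\infty$.

{\bf Theorem 2.3}:
(a) Suppose system \eqref{evol} is not advective. Then there is an integer $r$, depending only on the system, such that every adjoint-symmetry and every symmetry is polynomial in the derivatives of order greater than $r$. Let $Y$ give weight $1$ to these derivatives and to all derivatives involving $t$, and weight $0$ to the other coordinates. Then formula \eqref{mainformula} yields every local conservation law, with a remainder that involves only $t,x,u,\ldots,\partial_x^ru$.

(b) Suppose system \eqref{evol} is advective. Then for every $r$ there is a multiplier, meromorphic on a connected open set $O$, with the following property. On no open subset of $O$ does its conservation law have a current that is algebraic over the field generated by the meromorphic functions on $O$ and all functions of order at most $r$ on that subset.

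Part (b) rules out every formula built from differentiation, algebraic operations and arbitrary integrations in variables of bounded order. In particular, the conclusion of (a) holds if and only if the system is not advective.

The variables in the remainder can be identified explicitly under a condition on the dispersion relation. Choose $\kappa_0,\kappa_i>0$ and real $\mu_a$, and give $u^a_J$ the weight $[u^a_J]=\mu_a+\sum_i\kappa_iJ_i$. Assume that, for all $s\geq1$ and all $z_1,\ldots,z_s$ among the $u^b_J$,
\begin{equation}\label{bounded}
\frac{\partial^sF^a}{\partial z_1\cdots\partial z_s}=0
\quad\mbox{whenever}\quad [z_1]+\cdots+[z_s]>\mu_a+\kappa_0 .
\end{equation}
The dispersion matrix is defined by
\begin{equation}
\Lambda^a_b(\xi)=\sum_{[u^b_J]=\mu_a+\kappa_0}\frac{\partial F^a}{\partial u^b_J}\,\xi^J .
\end{equation}
An eigenvalue is called linear if it equals $c\cdot\xi$ on an open subset of jet space, with $c$ independent of $\xi$ and possibly zero.

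{\bf Theorem 2.4}:
If \eqref{bounded} holds and $\Lambda(\xi)$ has no linear eigenvalue, then every adjoint-symmetry is polynomial in the $u^a_J$ of positive weight. Hence formula \eqref{mainformula} yields every local conservation law, with a remainder that involves only $t,x$ and the finitely many $u^a_J$ with $[u^a_J]\leq0$.

{\bf Corollary 2.5}:
Let $F$ be a polynomial in the $u^a_J$ with constant coefficients. Suppose \eqref{evol} is invariant under $t\to\lambda^{\kappa_0}t$, $x^i\to\lambda^{\kappa_i}x^i$, $u^a\to\lambda^{-\mu_a}u^a$, with all $\kappa_0,\kappa_i,\mu_a$ positive, and the symbol of the linearization of $F$ at $u=0$ has no linear eigenvalue. Then all local conservation laws, critical or not, are given by \eqref{mainformula} with zero remainder. Their densities are
\begin{equation}\label{density}
\Psi^t_Q\simeq\sum_j\frac1{j+1}\,u^aQ_a^{(j)},
\end{equation}
where $Q^{(j)}$ is the part of $Q$ of degree $j$ in the $u^a_J$, and the sum is finite.

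To prove Proposition~2.1, write $\omega_p$ for the $p$th term in \eqref{Pi}. By \eqref{conslaw}, $\dV\omega_0$ is $\dH$-exact, so \eqref{homotopy} gives $\dH\omega_1=-\dV\omega_0$. Inductively $\dH\dV\omega_p=-\dV\dH\omega_p=0$, so \eqref{homotopy} gives $\dH\omega_{p+1}=-\dV\omega_p$ for $p<n$, and $\dV\omega_n=0$. Thus $\Pi_Q$ is closed. Each $\Pi_w$ is obtained from $\Pi_Q$ by applying a polynomial in the Lie derivative along $Y$. Hence it is closed, has coefficients in $\Ring$, and satisfies $w\Pi_w=\rmd(Y\hook\Pi_w)$. Applying $\dH$ to the right side of \eqref{mainformula} therefore gives $h\Pi_Q=\dH\Psi_Q$. Since an identically conserved current is locally trivial, this proves (i). In (ii), necessity follows by applying $h$. Conversely, $\Pi-\rmd\Psi$ is closed and has no horizontal part. Its component $\omega$ of lowest contact degree is $\dH$-closed and is removed by subtracting $\rmd\Hop\omega$. After at most $n$ such steps nothing is left, and all coefficients have stayed in $\Ring$.

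The statements about polynomial dependence in Theorems~2.3(a) and~2.4 are proved in \secref{proofs}. They imply the rest of these results, as follows. Give weight $1$ under $Y$ to the polynomial variables and to the derivatives involving $t$. Then $Q_a\Upsilon^a$ and $\Pi_Q$ are polynomial in the variables of weight $1$, and $\Pi_0$ is the pull-back of $\Pi_Q$ to the subspace where they vanish. In Corollary~2.5, condition \eqref{bounded} follows from homogeneity, and this subspace is the jet of the solution $u=0$, so $\Pi_0=0$. The right side of \eqref{density} has variational derivative $Q$ because the linearization of $Q$ is self-adjoint.

To prove Theorem~2.3(b), choose $n$ advected invariants $I_1,\ldots,I_n$ that vanish at a point and whose differentials are independent there modulo those of the coordinates of order at most $r$. Complete all of these functions to a coordinate system, let $O$ be a small polydisc in it, and put
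\begin{equation}\label{logform}
\Pi=\frac{\rmd I_1}{I_1}\wedge\cdots\wedge\frac{\rmd I_n}{I_n}.
\end{equation}
Off the solution space, $D_tI_j=c^iD_iI_j+\sum_J(\partial I_j/\partial u^a_J)D_J\Upsilon^a$. Hence $h\Pi$ is a linear combination of the $D_J\Upsilon^a\rmd^nx$, and integration by parts gives $h\Pi=Q_a\Upsilon^a\rmd^nx+\dH\chi$. Here $Q$ is meromorphic on $O$, and $\chi$ is linear in the $D_J\Upsilon^a$ with meromorphic coefficients. Because $\Pi$ is locally exact, $Q$ is a multiplier.

Let $K$ be the field in the statement, and suppose that the conservation law has a current with components in a finite extension $K'$. Let $\Ring$ consist of the polynomials over $K'$ in the derivatives involving $t$. The divergence of this current is $\sum_J(\partial\Psi^t/\partial u^a_J)D_J\Upsilon^a$, so \eqref{conslaw} has a solution in $\Ring$. By Proposition~2.1(ii), $\Pi$ has a primitive over $\Ring$. Setting the derivatives involving $t$ to zero and taking the normalized trace from $K'$ to $K$, we get a primitive over $K$. Restrict it to a generic slice on which only $I_1,\ldots,I_n$ vary. The functions of order at most $r$ become constants, and so
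\begin{equation}\label{residue}
\frac1{I_1\cdots I_n}=\sum_j\frac{\partial f_j}{\partial I_j}
\end{equation}
with $f_j$ meromorphic on a polydisc about $I=0$. Expand the $f_j$ in the field of iterated Laurent series $\CC((I_1))\cdots((I_n))$. The coefficient of $(I_1\cdots I_n)^{-1}$ on the right side is zero, which is a contradiction.

\section{Polynomial Form of Multipliers}
\label{proofs}

The idea is that non-polynomial dependence on high derivatives forces a three-wave resonance to hold identically in the wave vectors. This can happen only when all three waves are transported by one vector field, and then advected invariants appear.

\subsection{Second variation}

In this section all multi-indices are spatial, $D_t=\partial_t+\sum_J(D_JF^a)\partial/\partial u^a_J$, and a prime on a function or operator denotes its linearization. Adjoint-symmetries and symmetries satisfy
\begin{equation}\label{deteq}
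D_tQ=\Pop Q
\end{equation}
with $\Pop=-F'^*$ and $\Pop=F'$, respectively. The letter $C$ denotes constants that depend only on the system.

Let $\FF$ be an algebraic closure of the field of meromorphic functions of finite order on the domain of $F$. Let $\KK\supset\FF$ be the corresponding field for the domain of $Q$, taken to be connected. Partial derivatives extend uniquely to these fields. Write $\FF_r,\KK_r$ for the subfields of elements of order at most $r$, and put
\begin{equation}
\Pol_r=\KK_r[\,u^a_J:|J|>r\,].
\end{equation}
For $r\geq k$ this ring is closed under partial and total derivatives. Auxiliary variables $y$, such as wave vectors, will be adjoined as needed. They have order zero and are annihilated by $D_t,D_i$, and $\KK_r$ is then replaced by $\KK_r(y)$ in the definition of $\Pol_r$. Since a closed polynomial 1-form has a polynomial primitive,
\begin{equation}\label{step}
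f\notin\Pol_r\quad\Longrightarrow\quad
\partial f/\partial u^a_J\notin\Pol_r\ \mbox{ for some $a$ and some $|J|>r$}.
\end{equation}

The symbol of the second variation $Q''$ is the array
\begin{equation}
\Theta_{eab}(\xi,\eta)=\sum_{J,K}\frac{\partial^2Q_e}{\partial u^a_J\partial u^b_K}\,\xi^J\eta^K .
\end{equation}
A matrix operator with symbol $B(\xi)$ can be composed with $Q''$ on the left or in either argument. The resulting symbols are
\begin{eqnarray}
B\circ\Theta=\sum_J\frac1{J!}\,(\partial^JB)(\xi+\eta)\,D_J\Theta,\nonumber\\
\Theta\circ_1B=\sum_J\frac1{J!}\,\partial_\xi^J\Theta\,D_JB(\xi),\qquad
\Theta\circ_2B=\sum_J\frac1{J!}\,\partial_\eta^J\Theta\,D_JB(\eta),
\label{actions}
\end{eqnarray}
where $B$ acts on the index $e$, $a$, $b$, respectively. Linearizing \eqref{deteq} twice, we obtain
\begin{equation}\label{second}
D_t\Theta+\Theta\circ_1F'+\Theta\circ_2F'-\Pop\circ\Theta=\Xi ,
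\end{equation}
where $\Xi$ is the symbol of the bilinear operator
\begin{equation}\label{rhs}
\Pop'[\phi]Q'\psi+\Pop'[\psi]Q'\phi+\Pop''[\phi,\psi]Q-Q'F''(\phi,\psi).
\end{equation}

{\bf Lemma 3.1}:
Let $\omega_1,\omega_2,\omega_3$ be algebraic over $\FF(\xi)$ and weighted homogeneous of positive degree. If $\omega_1(\xi)+\omega_2(\eta)-\omega_3(\xi+\eta)$ is linear in $(\xi,\eta)$, then each $\omega_j$ is linear.

Indeed, applying $\partial^2/\partial\xi_i\partial\eta_j$ shows that $\omega_3$ has vanishing second derivatives, and the same then follows for $\omega_1,\omega_2$. Homogeneity excludes constant terms.

Theorem~2.4 can now be proved. Let $\Pol\subset\KK$ consist of the elements that are polynomial in the variables of positive weight. It contains $F$ by \eqref{bounded}, so it is closed under $D_t$. Suppose $Q\notin\Pol$. Let $d_s$ be the maximum of $\mu_e+[z_1]+\cdots+[z_s]$ over the derivatives $\partial^sQ_e/\partial z_1\cdots\partial z_s$ that are not in $\Pol$. The analogue of \eqref{step} gives $d_0<d_1<d_2$.

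Work modulo $\Pol$, give $\xi_i,\eta_i$ degree $\kappa_i$, and add $\mu_e+\mu_a+\mu_b$ to the degree of the entry $(e,a,b)$. Then $\Theta$ has a non-zero leading part $\theta$ of degree $d_2$. By \eqref{bounded} and \eqref{rhs}, $\Xi$ has degree at most $d_1+\kappa_0$. So the terms of degree $d_2+\kappa_0$ in \eqref{second} give
\begin{equation}
\theta_{efb}\Lambda^f_a(\xi)+\theta_{eaf}\Lambda^f_b(\eta)+\theta_{fab}\Lambda^f_e(-\xi-\eta)\equiv0 .
\end{equation}
The matrix acting on $\theta$ has eigenvalues $\omega_1(\xi)+\omega_2(\eta)+\omega_3(-\xi-\eta)$, where the $\omega_j$ are eigenvalues of $\Lambda$ and have degree $\kappa_0$. By Lemma~3.1 this matrix is invertible. By \eqref{bounded} with $s=2$, its entries involve no variables of positive weight. Hence $\theta\equiv0$, a contradiction.

\subsection{Normal form of the linearized system}

For Theorem~2.3(a), linear eigenvalues of any multiplicity must be allowed. Let $\EE$ be the set of formal series $b=\sum_{j\leq j_0}b_j(\xi)$, where $b_j$ is homogeneous of degree $j$ in $\xi$ and all $b_j$ lie in $\FF_r(\xi)[u^a_J:|J|>r]$ for one $r$ depending on $b$. Under the product
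\begin{equation}
b\circ\tilde b=\sum_J\frac1{J!}\,\partial_\xi^Jb\,D_J\tilde b
\end{equation}
$\EE$ is a skew field, because inverting $b$ requires division only by its leading term. Given rational shifts $s_a$, the degree of a matrix $B$ over $\EE$ means $\max(\deg B_{ab}+s_b-s_a)$. Its homogeneous parts are defined accordingly.

{\bf Lemma 3.2}:
For every square matrix $L$ over $\EE$ there are shifts and an invertible matrix $G$ over $\EE$ such that $(G\circ L+D_tG)\circ G^{-1}$ is block diagonal up to terms of negative degree. Each block has the form $c\cdot\xi+B$, with $c^i\in\FF$ and $\deg B\leq\sigma$, where one of the following holds:
(i) $\sigma=0$;
(ii) $\sigma>0$, and the part $\hat B$ of degree $\sigma$ has no linear eigenvalue.

For the proof, let $\Mod$ be the left vector space over $\EE$ with basis $e_a$, and let $D_t$ act on it by $D_te_a=L_{ab}e_b$ and the Leibniz rule. The transformation in the lemma is a change of basis. A composition series of $D_t$-stable subspaces makes $L$ block triangular. Adding widely separated constants to the shifts of different blocks gives the off-diagonal blocks negative degree. So we may assume that $\Mod$ is simple, of dimension $l$.

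Take any $c$ and put $V=D_t-c\cdot\xi$. Note that $\deg[V,b]\leq\deg b$ for $b\in\EE$. For $e\neq0$, the vectors $e,Ve,\ldots,V^{l-1}e$ form a basis, and $V^le=\sum_{j<l}a_jV^je$. Set
\begin{equation}
\sigma=\max\Bigl(0,\ \max_j\frac{\deg a_j}{l-j}\Bigr),\qquad s_j=j\sigma .
\end{equation}
The companion matrix $B$ of $V$ has degree at most $\sigma$. If $\sigma=0$ we are done. If $\sigma>0$, then $\hat B$ is not nilpotent, and its eigenvalues are homogeneous of degree $\sigma$.

Suppose $\hat B$ has a linear eigenvalue $\ell$ and also a different eigenvalue. Take homogeneous bases of the kernel and image of $(\hat B-\ell)^l$ as a new basis $(e^{(1)},e^{(2)})$ of $\Mod$, with their degrees as shifts. Then $\hat B$ is block diagonal, and its blocks $\hat B_{11},\hat B_{22}$ have no common eigenvalue. The span of $e^{(1)}+Ue^{(2)}$ is stable if
\begin{equation}
B_{11}\circ U-U\circ B_{22}=B_{12}+[V,U]-U\circ B_{21}\circ U .
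\end{equation}
This equation can be solved term by term for $U$ of negative degree, by inverting the map $U\mapsto\hat B_{11}U-U\hat B_{22}$ at each step. The degrees lie in a discrete set, and only one determinant is ever inverted, so $U$ has entries in $\EE$. This contradicts simplicity.

Thus either (ii) holds, or $\hat B$ has a single eigenvalue $\ell$, which is linear and non-zero, so that $\sigma=1$. In the latter case, repeat the construction with $V-\ell$ in place of $V$, obtaining a new number $\sigma_*$. Measure vectors by $\deg\sum b_ae_a=\max(\deg b_a+s_a)$. The measures defined by the old and new bases differ by a bounded amount. In the old basis $(V-\ell)^l$ raises degrees by at most $l-1$. In the new basis, if $\sigma_*>0$, each power $(V-\ell)^j$ raises the degree of some basis vector by exactly $j\sigma_*$. Hence $\sigma_*<1$, so the exceptional case cannot recur. This proves the lemma.

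\subsection{Reduction to a transport equation}

By a transport operator we mean a vector field
\begin{equation}\label{transport}
W=D_t-c^iD_i+Z ,
\end{equation}
where $c^i\in\FF$ and $Z$ is a vector field in finitely many auxiliary variables $y$ with coefficients in $\FF(y)$.

{\bf Lemma 3.3}:
There is a finite set of transport operators, depending only on the system, with the following property for all $r\geq C$. If \eqref{deteq} has a solution $Q\notin\Pol_r$, then there are $W$ in this set and $I\in\KK(y)$ such that $WI\in\Pol_r$ and $I\notin\Pol_r$.

{\bf Lemma 3.4}:
Suppose the system is not advective, and let $W$ be a transport operator. For all $r$ exceeding a bound that depends only on the system and $W$, if $I\in\KK(y)$ and $WI\in\Pol_r$, then $I\in\Pol_r$.

Together these two lemmas give Theorem~2.3(a).

To prove Lemma~3.3, apply Lemma~3.2 to $F'$ and to $\Pop$, obtaining matrices $G$ and $H$ and shifts $s_a$ and $\bar s_e$. Take $r$ so large that all terms of $G^{\pm1},H^{\pm1}$ lie in $\Pol_r$ and all of the $c$ and $\hat B$ have order at most $r$. (In case (i), $\hat B$ is the part of degree zero.) By the Leibniz rule, formulas \eqref{actions} define commuting left and right actions on formal series of homogeneous rational functions of $(\xi,\eta)$. We compute with such series modulo $\Pol_r$, using the ordinary degree in $(\xi,\eta)$.

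Let $d_1,d_2$ be the degrees of the symbols of $Q'$ and $Q''$ modulo $\Pol_r$. From \eqref{step} and \eqref{rhs},
\begin{equation}\label{gap}
d_1>r,\qquad d_2>d_1+r,\qquad\deg\Xi\leq d_1+C .
\end{equation}
Replace $\Theta$ by $H\circ\Theta\circ_1G^{-1}\circ_2G^{-1}$, do the same for $\Xi$, and add $s_a+s_b-\bar s_e$ to the degree of the entry $(e,a,b)$. This transformation is invertible and changes degrees by at most $C$. It replaces $F'$ and $\Pop$ in \eqref{second} by their normal forms. Let $\delta$ be the new degree of $\Theta$. By \eqref{gap}, the right side has degree less than $\delta$ once $r\geq C$. The same is true of all contributions from off-diagonal blocks.

Choose blocks $c_j\cdot\xi+B_j$, $j=1,2,3$, for the indices $a,b,e$ respectively, on which the part $\theta$ of $\Theta$ of degree $\delta$ is non-zero. On these blocks, up to terms of degree less than $\delta$, equation \eqref{second} reads
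\begin{equation}\label{blockeq}
W_0\Theta+\ell\,\Theta+\Theta\circ_1B_1+\Theta\circ_2B_2-B_3\circ\Theta\equiv0 ,
\end{equation}
where
\begin{eqnarray}
\ell=(c_1-c_3)\cdot\xi+(c_2-c_3)\cdot\eta,\nonumber\\
W_0=D_t-c_3^iD_i+(D_ic_1^j)\,\xi_j\frac{\partial}{\partial\xi_i}
+(D_ic_2^j)\,\eta_j\frac{\partial}{\partial\eta_i}.
\end{eqnarray}
Let $\sigma$ be the largest of $\sigma_1,\sigma_2,\sigma_3$ and, if $\ell\neq0$, the number $1$.

Suppose $\sigma>0$. The terms of degree $\delta+\sigma$ in \eqref{blockeq} give $T\theta\equiv0$ for a matrix $T$ over $\FF_r(\xi,\eta)$ with eigenvalues
\begin{equation}\label{eigen}
\epsilon\,\ell+\omega_1(\xi)+\omega_2(\eta)-\omega_3(\xi+\eta).
\end{equation}
Here $\epsilon=1$ if $\sigma=1$ and $\epsilon=0$ otherwise, while $\omega_j$ is an eigenvalue of $\hat B_j$ if $\sigma_j=\sigma$ and is zero otherwise. If some $\sigma_j$ equals $\sigma$, then \eqref{eigen} is non-zero by Lemmas~3.1 and~3.2. If none does, \eqref{eigen} equals $\ell\neq0$. So $T$ is invertible and $\theta\equiv0$, a contradiction.

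Therefore $\sigma=0$ and $c_1=c_2=c_3$. The terms of degree $\delta$ now give $W_0\theta+T\theta\equiv0$, where $T$ is built from $\hat B_1,\hat B_2,\hat B_3$. Introduce a row vector $g$ of new auxiliary variables, and put
\begin{equation}\label{dual}
I=g\theta,\qquad W=W_0+(gT)\cdot\partial/\partial g .
\end{equation}
Then $WI\in\Pol_r$ and $I\notin\Pol_r$. The operator $W$ depends only on the three blocks, which proves Lemma~3.3.

The proof of Lemma~3.4 has three steps. Choose $r_0\geq k$ at least as large as the orders of $c$ and of the coefficients of $Z$ in \eqref{transport}, and put $\Sring=\FF_{r_0}(y)[u^a_J:|J|>r_0]$. Constants may now depend on $W$.

{\it Invariants have bounded order.}
On functions of order at most $M$, where $M\geq r_0$, write $W=\sum_\pi\pi X_\pi$. Here $\pi$ runs over the monomials in the derivatives of order greater than $M$, and the $X_\pi$ are vector fields on the space of variables of order at most $M$, with coefficients in $\Sring$. Let $\lie_M$ be the Lie algebra they generate. After choosing a local branch of the coefficients of $W$, the Frobenius theorem shows that the generic corank $\nu_M$ of $\lie_M$ is the number of independent local solutions of $WI=0$ of order at most $M$.

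Dropping the $y$-components maps $\lie_M$ onto the corresponding Lie algebra for $V=D_t-c^iD_i$. So $\nu_M$ exceeds the corank for $V$ by at most the number of auxiliary variables, and it is bounded because the system is not advective. Being non-decreasing, $\nu_M$ is constant for $M\geq r_W$, say. Near a generic point, all solutions are then functions of those of order at most $r_W$. Hence
\begin{equation}\label{span}
\partial/\partial u^a_J\in{\rm span}\,\lie_M\qquad(r_W<|J|\leq M),
\end{equation}
the span being taken over the fraction field of $\Sring$. In particular, every solution of $WI=0$ has order at most $r_W$. This step applies to every transport operator.

{\it Relative invariants have bounded order.}
Suppose $WS=\gamma S$ with $S,\gamma\in\Sring$, and let $S$ have order $m>r_0$. Give $u^a_J$ the weight $\max(|J|-r_0,0)$. Since $W$ raises this weight by at most $k$, the order of $\gamma$ is at most $r_0+k$. Let $\Gamma(\zeta)$ be the symbol of $S^{-1}S'$, a row vector of degree $m$ in new variables $\zeta$. Linearizing $S^{-1}WS=\gamma$ shows that
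\begin{equation}
(D_t+Z)\Gamma+\Gamma\circ F'-(c\cdot\zeta)\circ\Gamma
\end{equation}
has degree at most $r_0+k$.

We repeat the preceding argument with one wave vector, this time without reducing modulo $\Pol_r$. With the shift $s_a$ added to entry $a$, the series $\Gamma\circ G^{-1}$ has degree $\delta\geq m-C$. Choose a block $c_1\cdot\zeta+B_1$ on which its part $\theta$ of degree $\delta$ is non-zero, and let $m$ be large. If $c_1\neq c$ or $\sigma_1>0$, then $\theta$ is annihilated by the leading part of $(c_1-c)\cdot\zeta+B_1$, which is invertible by Lemma~3.2. So $c_1=c$, $\sigma_1=0$, and
\begin{equation}
\bigl(W+(D_ic^j)\,\zeta_j\,\partial/\partial\zeta_i\bigr)\theta+\theta\hat B_1=0 .
\end{equation}
As in \eqref{dual}, contracting $\theta$ with new auxiliary variables gives a non-zero function $I_*$ annihilated by one of finitely many further transport operators. By the first step, $I_*$ has bounded order.

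On the other hand, only boundedly many terms of $G^{-1}$, and boundedly many of their total derivatives, contribute to $\theta$. So $SI_*$ is a linear combination of the $\partial S/\partial u^a_J$ with $|J|\geq m-C$, with coefficients of bounded order. Let $r_1\geq r_0$ bound the orders of these coefficients and of $I_*$. If $m-C>r_1$, this combination has lower total degree than $S$ in the derivatives of order greater than $r_1$, whereas $SI_*$ has the same degree as $S$. Hence $m\leq r_2:=r_1+C$.

{\it Removal of denominators.}
Let $r\geq\max(r_W,r_2)$, and suppose $WI\in\Pol_r$, where $I$ has order at most $M$ and $M>r$. Comparing coefficients of the monomials $\pi$ gives $X_\pi I\in\Pol_r$. Hence $XI\in\Pol_r$ for all $X\in\lie_M$.

Let $\varrho$ be the generic rank of $\lie_M$, and let $\ideal\subset\Sring$ be the ideal generated by the components of all products $X_1\wedge\cdots\wedge X_\varrho$ with $X_j\in\lie_M$. By \eqref{span} and Cramer's rule,
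\begin{equation}\label{cramer}
\Delta\,\partial I/\partial u^a_J\in\Pol_r\qquad(\Delta\in\ideal,\ |J|>r).
\end{equation}
Taking Lie derivatives of these products shows that $\ideal$ is stable under $\lie_M$. Let $S$ be an irreducible factor of the greatest common divisor of $\ideal$, with multiplicity $j$. Choose $\Delta=S^jf\in\ideal$ with $f$ prime to $S$. Since $S^j$ divides $X_\pi\Delta$, we find that $S$ divides each $X_\pi S$, and so divides $WS$. By the second step, $S$ has order at most $r$ and is a unit in $\Pol_r$.

Greatest common divisors are preserved by localization and by extension of the coefficient field. Thus the elements of $\ideal$ have no common factor in the polynomial ring $\Pol_r$, and \eqref{cramer} gives $\partial I/\partial u^a_J\in\Pol_r$ for all $|J|>r$. By \eqref{step}, $I\in\Pol_r$. This completes the proof of Lemma~3.4 and of Theorem~2.3.

\section{Examples and Applications}
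\label{examples}

\subsection{Soliton equations}

{\it Modified Korteweg-de Vries equation.}
The equation $u_t+u^2u_x+u_{xxx}=0$ has weights $\kappa_0=3$, $\kappa_1=\mu=1$, and $\Lambda=-\xi^3$. The multipliers $1$ and $xu-t(u^3+3u_{xx})$ are critical, so the scaling formula of \cite{Anco} gives trivial currents for both. Formula \eqref{density} gives the densities
\begin{equation}
u,\qquad \frac12xu^2-\frac32tuu_{xx}-\frac14tu^4 .
\end{equation}
By Corollary~2.5 it gives every other local conserved density as well. The same holds for the Korteweg-de Vries, vector modified Korteweg-de Vries and cubic Schr\"odinger equations.

{\it Schr\"odinger maps.}
For any non-zero function $\rho(u,v)$, consider
\begin{equation}\label{smap}
u_t=u_{xx}+\frac{\rho_u}{\rho}u_x^2,\qquad v_t=-v_{xx}-\frac{\rho_v}{\rho}v_x^2 .
\end{equation}
The case $\rho=(1+uv)^{-2}$ is the complexified Heisenberg ferromagnet. The system is scaling invariant with $\kappa_0=2$, $\kappa_1=1$, $\mu_a=0$, and the eigenvalues of $\Lambda$ are $\pm\xi^2$. By Theorem~2.4, all remainders involve only $t,x,u,v$. The momentum multiplier $Q=(\rho v_x,-\rho u_x)$ is critical, and
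\begin{equation}
Q_a\Upsilon^a\,\rmd t\wedge\rmd x=h(\rho\,\rmd u\wedge\rmd v)+\dH(\rho u_xv_x\,\rmd t).
\end{equation}
By Proposition~2.1(ii), finding its current is equivalent to finding a primitive of the arbitrary 2-form $\rho\,\rmd u\wedge\rmd v$. For $\rho=1/(uv)$ the system and the multiplier are rational, but the argument leading to \eqref{residue} shows that no current is an algebraic function of the jet coordinates. Thus the remainder in Theorems~2.3(a) and~2.4 cannot be dropped, even for scaling-invariant systems.

{\it Sine-Gordon equation.}
For $u_{tt}-u_{xx}=\sin u$, both eigenvalues $\pm\xi$ are linear, so Theorem~2.4 does not apply. The highest-order terms in $VI=0$ show that invariants of unbounded order require $V=D_t\pm D_x$. By a classical result of Lie \cite{Lie} (see also \cite{ZS}), the equation $u_{tt}-u_{xx}=f(u)$ has characteristic integrals depending on the field only when $f=a\rme^{bu}$. So the sine-Gordon equation is not advective, and Theorem~2.3(a) covers it.

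\subsection{Wave propagation and fluid flow}

{\it Nonlinear wave equations.}
Let $u_{tt}=\nabla^2u\pm u^p$, with an integer $p\geq2$ and at least two space dimensions. As a system for $(u,u_t)$ this has positive weights and eigenvalues $\pm(\xi\cdot\xi)^{1/2}$, so Corollary~2.5 applies. In particular it covers the cases found to be critical in \cite{Anco}. These are energy-momentum for $p=5$ in 3+1 dimensions, and angular and boost momentum for $p=3$ in 3+1 and $p=5$ in 2+1 dimensions.

More generally, take any Cauchy-Kovalevskaya system of order $k$, possibly fully nonlinear, whose characteristic determinant has no linear factor at a generic point. Set $\kappa_0=\kappa_i=1$ and give the field $\partial_t^ju^a$ the weight $j-k$. Then \eqref{bounded} holds, and $\det(\tau-\Lambda(\xi))$ is the characteristic determinant. By Theorem~2.4, all multipliers are polynomial in the derivatives of total order greater than $k$, and every remainder has order at most $k$. The threshold for polynomial dependence cannot be lowered in general. For instance, the first-order system
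\begin{equation}
u_t=1/u_x+v_y,\qquad v_t=u_y
\end{equation}
has an irreducible characteristic determinant and the conserved density $\log u_x+u_xv_y$. Its multiplier $(u_{xx}/u_x^2-v_{xy},\,-u_{xy})$ is not polynomial in $u_x$.

{\it Inviscid Burgers equation.}
The equation $u_t+uu_x=0$ satisfies all hypotheses of Corollary~2.5 except the one on eigenvalues. The operator $V=D_t+uD_x$ commutes with $u_x^{-1}D_x$, and $V(1/u_x)=1$. Hence
\begin{equation}
I_j=(u_x^{-1}D_x)^j(1/u_x),\qquad j\geq1,
\end{equation}
is an advected invariant of order $j+1$. It is linear in its highest derivative and homogeneous under every scaling symmetry. The form \eqref{logform} built from $I_r$ and $I_{r+1}$ therefore gives a critical conservation law with density $\log I_r\,D_x\log I_{r+1}$ and a rational multiplier. By the proof of Theorem~2.3(b), no current for it can be obtained algebraically, even if all functions of order at most $r$ are allowed.

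\section{Conclusion}
\label{conclude}

Proposition~2.1 combines known ingredients: the description of conservation laws by closed $n$-forms, due to Bryant and Griffiths \cite{BG}, the closed Lepage equivalent of \cite{Saunders}, and Cartan's formula. For a multiplier already known to be polynomial, \eqref{density} is the usual homotopy formula \cite{Olver} with the integral evaluated. The new results are Theorems~2.3 and~2.4, which say when formulas of this kind are complete.

Polynomial dependence on higher derivatives is familiar for integrable scalar evolution equations in 1+1 dimensions, where the grading by order above a base level was used by Mizrahi and Bilge \cite{MB}. The use of resonances in \secref{proofs} follows the ideas of Zakharov and Schulman \cite{ZSch} and of the symbolic method \cite{SW}. Lemma~3.2 combines the formal diagonalization of \cite{MSY} with the slope decomposition known for singular ordinary differential equations \cite{Levelt}.

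Three limitations remain. Unlike the formula of \cite{Anco}, formula \eqref{mainformula} starts from a multiplier, so the Helmholtz-type conditions on an adjoint-symmetry must first be checked. Outside the setting of Theorem~2.4, the proof gives no explicit value of $r$. Finally, although Proposition~2.1 holds for arbitrary systems, Theorem~2.3 is proved only for systems that can be put in evolution form. For gauge theories a corresponding statement would have to be made modulo gauge multipliers, and this is left open.

\section*{References}
\begin{thebibliography}{99}

\bibitem{Olver}
Olver P J 1993 {\it Applications of Lie Groups to Differential Equations} 2nd edn (New York: Springer)

\bibitem{AB}
Anco S C and Bluman G 2002 Direct construction method for conservation laws of partial differential equations. Part II {\it Eur. J. Appl. Math.} {\bf 13} 567

\bibitem{Anco}
Anco S C 2003 Conservation laws of scaling-invariant field equations {\it J. Phys. A: Math. Gen.} {\bf 36} 8623 (arXiv:math-ph/0303066)

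\bibitem{review}
Anco S C 2016 Generalization of Noether's theorem in modern form to non-variational partial differential equations, arXiv:1605.08734

\bibitem{incomplete}
Anco S C 2016 On the incompleteness of Ibragimov's conservation law theorem and its equivalence to a standard formula using symmetries and adjoint-symmetries, arXiv:1611.02330

\bibitem{DN}
Deconinck B and Nivala M 2009 Symbolic integration using homotopy methods {\it Math. Comput. Simul.} {\bf 80} 825

\bibitem{PH}
Poole D and Hereman W 2010 The homotopy operator method for symbolic integration by parts and inversion of divergences with applications {\it Appl. Anal.} {\bf 89} 433

\bibitem{Hydon}
Hydon P E 2022 Partial Euler operators and the efficient inversion of Div, arXiv:2212.08455

\bibitem{CS}
Crampin M and Saunders D J 2009 Homotopy operators for the variational bicomplex, representations of the Euler-Lagrange complex, and the Helmholtz-Sonin conditions {\it Lobachevskii J. Math.} {\bf 30} 107

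\bibitem{Saunders}
Saunders D 2024 Lepage equivalents and the variational bicomplex {\it SIGMA} {\bf 20} 013 (arXiv:2309.01594)

\bibitem{Lie}
Lie S 1881 Discussion der Differentialgleichung $d^2z/dx\,dy=F(z)$ {\it Arch. Math. Naturvidensk.} {\bf 6} 112

\bibitem{ZS}
Zhiber A V and Sokolov V V 2001 Exactly integrable hyperbolic equations of Liouville type {\it Russian Math. Surveys} {\bf 56} 61

\bibitem{BG}
Bryant R L and Griffiths P A 1995 Characteristic cohomology of differential systems I {\it J. Amer. Math. Soc.} {\bf 8} 507

\bibitem{MB}
Mizrahi E and Bilge A H 2012 A new graded algebra structure on differential polynomials: level grading and its application to the classification of scalar evolution equations in 1+1 dimension, arXiv:1204.3171

\bibitem{ZSch}
Zakharov V E and Schulman E I 1980 Degenerative dispersion laws, motion invariants and kinetic equations {\it Physica} D {\bf 1} 192

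\bibitem{SW}
Sanders J A and Wang J P 1998 On the integrability of homogeneous scalar evolution equations {\it J. Differential Equations} {\bf 147} 410

\bibitem{MSY}
Mikhailov A V, Shabat A B and Yamilov R I 1987 The symmetry approach to the classification of non-linear equations {\it Russian Math. Surveys} {\bf 42}(4) 1

\bibitem{Levelt}
Levelt A H M 1975 Jordan decomposition for a class of singular differential operators {\it Ark. Mat.} {\bf 13} 1

\end{thebibliography}

\end{document}
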